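\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{{\bf C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathop{\rm r}\nolimits}
\newcommand{\KL}{\mathop{\rm KL}\nolimits}
\newcommand{\law}{\mathop{\rm law}\nolimits}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\bbox}{\hfill\rule{2.5mm}{2.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The field size of the Catalan matroid.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Catalan matroid $\C_n$ is representable over $\F_q$
only if $q \geq \exp(n^{1/3}/5000)$, replacing a linear bound of Ardila.
When $q$ is prime, we obtain the stronger bound
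$q \geq \exp(c\sqrt{n/\ln n})$.

The same bounds hold for triangular totally nonsingular matrices. This
disproves the conjecture of Pudl\'ak that such matrices exist over fields
of polynomial size. Whether exponential size is necessary remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Catalan matroid $\C_n$ has ground set $[2n]$, and its bases record
the positions of the up-steps in the Dyck paths of length $2n$. It was
introduced by Ardila \cite{Ar} and by Bonin, de Mier and Noy \cite{BMN}.
Ardila showed that it is representable over all large finite fields, and
that a representation over $\F_q$ forces $q \geq n-1$
\cite[Section 5]{Ar}.

Coding theorists have studied the least possible $q$ in another language.
A representation of $\C_{n+1}$ amounts to an $n \times n$ lower triangular
matrix in which every minor that can be non-zero is non-zero. Any field
with more than $4^n$ elements has such a matrix \cite{HST}, and Pudl\'ak
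\cite{Pu} conjectured that polynomially many elements are enough. Our main
result, Theorem \ref{th:main}, shows that they are not: a representation
of $\C_n$ over $\F_q$ forces
$$
q \geq \exp(n^{1/3}/5000).
$$
We know of no earlier superlinear bound stated for these matrices. The
closest work is that of Chen \cite{Ch} on convolutional codes, which we
discuss in Section \ref{sec:matrices}.

Section \ref{sec:towers} extracts from a representation of $\C_n$ a chain
of vector spaces, which we call a \emph{tower}. In Section
\ref{sec:functional} we extend a linear functional up the tower at random,
and obtain a recurrence for its entropy.

Section \ref{sec:all} proves that each step of this recurrence gains a
definite amount of entropy. A random walk adds up the gains, and a small
field has no room for the total. This gives the main theorem.

In Section \ref{sec:prime} we use the fact that $\F_p$ has no proper
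non-zero additive subgroup to raise the exponent from $1/3$ to $1/2-o(1)$
over prime fields.

Section \ref{sec:matrices} translates the results to matrices and codes.
The bound one would most like to have is $q \geq 2^{cn}$. We do not prove
it, and we close with that problem.

We assume the basic theory of matroids \cite{Ox} and of Shannon entropy
\cite{CT}. Entropy $H$, mutual information $I$ and relative entropy $\KL$
use natural logarithms. The constants have not been optimized.

\section{Towers}\label{sec:towers}

The element $1$ of $\C_n$ is a coloop and $2n$ is a loop. We discard them
and arrange the other elements in \emph{levels}
$L_t = \{2(n-t),\, 2(n-t)+1\}$, for $1 \leq t \leq n-1$. By
\cite[Proposition 2.4]{Ar}, a set is independent exactly when it contains
at most half of every final segment of $[2n]$. For a subset $Z$ of the
levels, this reads
\begin{equation}\label{eq:levels}
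|Z \cap (L_1 \cup \cdots \cup L_t)| \leq t \quad \mbox{for all } t.
\end{equation}

Let $(K_1,m_1), \ldots, (K_J,m_J)$ be pairs of integers with
$1 \leq K_j < m_j$, and put $d_j = 1+K_1+\cdots+K_j$. A \emph{tower} with
these \emph{floors} consists of indexed families of vectors
$E_0, \ldots, E_J$, with $|E_0|=1$ and $|E_j|=m_j$, having the following
property. Write $E_{\leq j} = E_0 \cup \cdots \cup E_j$. Then
$Z \subseteq E_{\leq J}$ is linearly independent if and only if
$$
|Z \cap E_{\leq j}| \leq d_j \quad \mbox{for } 0 \leq j \leq J.
$$
The span $V_j = \langle E_{\leq j} \rangle$ has dimension $d_j$. If
$S \subseteq E_j$ has $K_j$ elements, then
$V_j = V_{j-1} \oplus \langle S \rangle$. Also, writing $\rk$ for rank,
\begin{equation}\label{eq:rank}
\rk(Z \cup E_j) = \min(\rk(Z)+m_j,\, d_j)
\quad \mbox{for } Z \subseteq E_{\leq j-1}.
\end{equation}

The next statement is a quantitative case of the fact that every shifted
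matroid is a minor of a Catalan matroid \cite[Theorem 4.2]{BM}.

\begin{proposition}\label{prop:tower}
If $\C_n$ is representable over $\F_q$ and
$n \geq 3+\sum_j (K_j+m_j)$, then there is a tower over $\F_q$ with
floors $(K_1,m_1), \ldots, (K_J,m_J)$.
\end{proposition}

\pf Put $K_0=m_0=1$ and go through the levels in order. For
$j=0,\ldots,J$, first delete $K_j$ whole levels. Then, from each of the
next $m_j$ levels, contract one element and place the other in $E_j$.
Delete any levels that remain.

The contracted set is independent. By (\ref{eq:levels}), a set $Z$ is
therefore independent in the minor exactly when, for each $t$, it has no
more elements in the first $t$ levels than there are deleted levels among
them. These inequalities reduce to $|Z \cap E_{\leq j}| \leq d_j$. Since
minors inherit representability, we obtain a tower. \bbox

Call a subspace $B \subseteq V_j$ \emph{$s$-large in $V_j$} if
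$$
\dim (B+\langle Z \rangle) \geq \min(s+\rk(Z),\, d_j)
\quad \mbox{for all } Z \subseteq E_{\leq j}.
$$
Every subspace is $0$-large, and $V_j$ itself is $s$-large for every
$s \geq 0$. For $j \geq 1$, define
$$
B^- = B \cap V_{j-1}, \qquad B^+ = (B+\langle E_j \rangle) \cap V_{j-1}.
$$

\begin{lemma}\label{lemma:large}
Let $B$ be $s$-large in $V_j$, where $j \geq 1$. Then $B^+$ is
$(s+m_j-K_j)$-large in $V_{j-1}$. If $s \geq K_j$, then
$B+V_{j-1}=V_j$, and $B^-$ is $(s-K_j)$-large in $V_{j-1}$.
\end{lemma}

\pf For a subspace $U \subseteq V_j$ and $Z \subseteq E_{\leq j-1}$, we have
$$
(U \cap V_{j-1})+\langle Z \rangle = (U+\langle Z \rangle) \cap V_{j-1},
$$
and this space has dimension at least $\dim(U+\langle Z \rangle)-K_j$.
Taking $U=B$ proves the claim about $B^-$. Taking
$U=B+\langle E_j \rangle$ and using (\ref{eq:rank}) proves the claim about
$B^+$. Finally, $Z=E_{\leq j-1}$ in the definition of largeness gives
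$B+V_{j-1}=V_j$ when $s \geq K_j$. \bbox

\section{A random functional}\label{sec:functional}

Fix a tower over $\F_q$. For each $j \geq 1$, independently, choose a
uniformly random $K_j$-subset $S_j$ of $E_j$. The set
$E_0 \cup S_1 \cup \cdots \cup S_j$ is a basis of $V_j$. Let $\alpha_j$ be
the linear functional on $V_j$ which is $1$ on $E_0$ and $0$ on
$S_1 \cup \cdots \cup S_j$. It extends $\alpha_{j-1}$.

If $e \in E_j-S_j$, then $S_1 \cup \cdots \cup S_j \cup \{e\}$ is another
basis of $V_j$. Since $\alpha_j$ is not zero, for every outcome we have
\begin{equation}\label{eq:nonzero}
\alpha_j(e) \neq 0 \quad \mbox{for all } e \in E_j-S_j.
\end{equation}

The quantity we follow is
$$
g_j(s) = \min \{\, H(\alpha_j|_B) : B \mbox{ is $s$-large in } V_j \,\}
\geq 0.
$$

\begin{lemma}\label{lemma:upper}
For $1 \leq j \leq J$, we have $g_{j-1}(m_j-K_j) \leq (m_j-K_j)\ln q$.
\end{lemma}

\pf By Lemma \ref{lemma:large} with $B=0$, the space
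$\langle E_j \rangle \cap V_{j-1}$ is $(m_j-K_j)$-large. Its dimension is
at most $m_j-K_j$, because $\langle E_j \rangle+V_{j-1}=V_j$. \bbox

For lower bounds we need some coding terminology. An \emph{$[m,K]$ MDS
code} is a subspace $D \subseteq \F_q^m$ whose projection to any $K$
coordinates is a bijection. A word $w \in \F_q^m$ is a \emph{deep hole} of
$D$ if no codeword agrees with it in more than $K$ positions.

Let $w$ be a random deep hole, with any distribution. Let $S$ be a
uniformly random $K$-set of positions, independent of $w$. The
\emph{interpolant} of $w$ is the random codeword $Y$ determined by
$Y_S=w_S$.

\begin{proposition}\label{prop:rec}
Let $(K,m)$ be the $j$-th floor. Suppose that
$H(Y) \geq \lambda H(w)+\gamma$ for every random deep hole $w$ of every
$[m,K]$ MDS code over $\F_q$, where $0 \leq \lambda \leq 1$. Then, for all
$s \geq K$,
$$
g_j(s) \geq (1-\lambda)\, g_{j-1}(s-K)+\lambda\, g_{j-1}(s+m-K)+\gamma.
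$$
\end{proposition}

\pf Let $B$ be $s$-large in $V_j$, and write $B=B^- \oplus W$. Lemma
\ref{lemma:large} gives $V_j=V_{j-1} \oplus W$. Decompose each
$e \in E_j$ as $e=e'-e''$, with $e' \in V_{j-1}$ and $e'' \in W$. Any $K$
of the vectors $e''$ form a basis of $W$, so
$$
D = \{(\phi(e''))_{e \in E_j} : \phi \in W^*\}
$$
is an $[m,K]$ MDS code. Set
$$
X=\alpha_{j-1}|_{B^-}, \qquad w_e=\alpha_{j-1}(e'), \qquad
Y_e=\alpha_j(e'').
$$
Then $Y \in D$ and $w_e-Y_e=\alpha_j(e)$, so $Y$ agrees with $w$ on $S_j$.
By (\ref{eq:nonzero}) it agrees with $w$ nowhere else, whatever $S_j$ is.
Hence $w$ is always a deep hole. As $S_j$ is independent of $(X,w)$, we
may apply the hypothesis conditionally on $X$, and get
$H(Y \mid X) \geq \lambda H(w \mid X)+\gamma$.

Now $\alpha_j|_B$ carries the same information as $(X,Y)$. Since $B^+$ is
spanned by $B^-$ and the vectors $e'$, the restriction
$\alpha_{j-1}|_{B^+}$ carries the same information as $(X,w)$. Therefore
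$$
H(\alpha_j|_B) \geq (1-\lambda)H(\alpha_{j-1}|_{B^-})
+\lambda H(\alpha_{j-1}|_{B^+})+\gamma,
$$
and Lemma \ref{lemma:large} finishes the proof. \bbox

\section{Finite fields}\label{sec:all}

For any random word, Han's inequality \cite{CT} gives
$H(Y) \geq \frac{K}{m}H(w)$. We now show that deep holes of long codes
beat this by an amount linear in the length. Two known principles guide
the proof. Conditioning on a random set of coordinates makes the others
nearly independent, as in \cite{RT}; and slow growth of entropy forces
approximate invariance, as in \cite{KV}.

Write $\|P-Q\| = \max_G |P(G)-Q(G)|$ for total variation distance.
Pinsker's inequality $\|P-Q\|^2 \leq \frac12 \KL(P\,\|\,Q)$ and Jensen's
inequality give
\begin{equation}\label{eq:p1}
\E\, \|\law(U \mid V,W)-\law(U \mid W)\| \leq \sqrt{I(U;V \mid W)/2}.
\end{equation}
In particular, if $\sigma$ is a fair bit independent of $W$, then
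\begin{equation}\label{eq:p2}
\E\, \|\law(U \mid W,\sigma=0)-\law(U \mid W,\sigma=1)\|
\leq \sqrt{2I(U;\sigma \mid W)}.
\end{equation}
If $\sigma_1,\ldots,\sigma_k$ are independent given $W$, the chain rule
gives
\begin{equation}\label{eq:p3}
\sum_{r=1}^k I(U;\sigma_r \mid W) \leq I(U;\sigma_1,\ldots,\sigma_k \mid W).
\end{equation}

\begin{lemma}\label{lemma:gain}
Let $k \geq 128 \ln q$. If $w$ is a random deep hole of a $[4k,2k]$ MDS
code over $\F_q$, then its interpolant satisfies
$$
H(Y) \geq \frac12 H(w)+\frac{k}{2304}.
$$
\end{lemma}

\pf Put $\Gamma=H(Y)-\frac12 H(w)$. We will see that, if $\Gamma$ were
small, $Y$ would reveal little about $S$. On the other hand, the values of
$Y$ outside $S$ would tend to be less likely than those inside $S$, and
this would reveal too much.

For $0 \leq t<4k$, let $h_t$ be the average of $H(w_x \mid w_A)$ over all
$t$-sets $A$ and positions $x \notin A$. The sequence $h_t$ is
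non-increasing. By the chain rule, $H(w)=\sum_{t<4k}h_t$ and
$H(Y \mid S)=\sum_{t<2k}h_t$. Hence
$$
\Gamma = I(Y;S)+\frac12 \sum_{t<2k}(h_t-h_{4k-1-t}).
$$
All terms are non-negative, and each difference with $t \leq k$ is at
least $h_k-h_{3k-1}$. Writing $\delta=\sqrt{\Gamma/k}$, we get
\begin{equation}\label{eq:small}
I(Y;S) \leq k\delta^2, \qquad h_k-h_{3k-1} \leq 2\delta^2.
\end{equation}

We generate $S$ as follows. Let $\pi$ consist of a $k$-set $T$ of
positions and distinct positions $a_1,b_1,\ldots,a_k,b_k,i$ outside $T$,
chosen uniformly. Let $\sigma_1,\ldots,\sigma_k$ be fair bits, with $w$,
$\pi$ and the bits all independent. Put
$$
S = T \cup \{a_r : \sigma_r=0\} \cup \{b_r : \sigma_r=1\}.
$$
The $k$ pairs play symmetric roles, and $Y$ depends on $\pi$ and the bits
only through $S$. Thus (\ref{eq:p3}) and (\ref{eq:small}) give
\begin{equation}\label{eq:bit}
I(Y;\sigma_1 \mid \pi) \leq \delta^2, \qquad
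I(Y_i;\sigma_1 \mid \pi,w) \leq \frac{\ln q}{k} \leq \frac1{128}.
\end{equation}

For $x \notin T$, let $\mu_x$ be the law of $w_x$ given $\pi$ and $w_T$,
and put $\rho_x=\mu_x(Y_x)$. Since $w_T=Y_T$, the number $\rho_x$ is a
function of $(T,x,Y)$. Let $\theta$ be the probability that
$\rho_x<\rho_l$ when, given $S$, we choose a $k$-set $T \subseteq S$, a
position $l \in S-T$, and a position $x \notin S$ uniformly. We bound
$\theta$ from both sides.

\medskip
\noindent\emph{The upper bound.} We have
$$
\theta = \Pr[\rho_{b_1}<\rho_{a_1} \mid \sigma_1=0]
= \Pr[\rho_{a_1}<\rho_{b_1} \mid \sigma_1=1].
$$
These two events are disjoint and are determined by $(\pi,Y)$. By
(\ref{eq:p2}) and (\ref{eq:bit}), $2\theta \leq 1+\sqrt2\,\delta$. In
particular,
\begin{equation}\label{eq:theta}
\theta \leq \tfrac12+\delta.
\end{equation}

\noindent\emph{The lower bound.} Put $l=a_1$. Let $y$ be the value that
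$Y_i$ takes when $\sigma_1$ is set to $0$, so that
$$
\theta=\Pr[\mu_i(y)<\mu_l(w_l)].
$$
Let $A=T \cup \{b_1\} \cup \{a_r,b_r : r \geq 2\}$, a set of size $3k-1$.
For $x \in \{l,i\}$, let $\mu'_x$ be the law of $w_x$ given $\pi$ and
$w_A$. We have $I(w_x;w_A \mid \pi,w_T)=h_k-h_{3k-1}$, so (\ref{eq:p1})
and (\ref{eq:small}) give
$$
\E\,\|\mu_x-\mu'_x\| \leq \delta.
$$
Let $\nu_0$ and $\nu_1$ be the laws of $Y_i$ given $(\pi,w)$, when
$\sigma_1=0$ and $\sigma_1=1$ respectively. By (\ref{eq:p2}) and
(\ref{eq:bit}),
$$
\E\,\|\nu_0-\nu_1\| \leq \tfrac18.
$$
When $\sigma_1=1$ we have $S \subseteq A$, so $\nu_1$ is determined by
$(\pi,w_A)$.

First condition on $\pi$, $w_A$ and $\sigma_2,\ldots,\sigma_k$. This fixes
$\nu_1$ and $\mu_l$, while $w_l$ has law $\mu'_l$. Also $y=f(w_l)$ for a
map $f:\F_q \to \F_q$. This map is injective, because a codeword is
determined by its values on $(S-\{l\}) \cup \{i\}$. Consequently the set
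$\{z : \nu_1(f(z))>4\mu_l(z)\}$ has $\mu_l$-measure at most $1/4$. Passing
from $\mu_l$ to $\mu'_l$ and averaging, we get
\begin{equation}\label{eq:bad1}
\Pr[\nu_1(y)>4\mu_l(w_l)] \leq \tfrac14+\delta.
\end{equation}

Next condition on $(\pi,w)$, so that $y$ has law $\nu_0$. Let $N$ be the
support of $\nu_1$. Since $w$ is a deep hole, $w_i$ never lies in $N$.
Since $N$ is determined by $(\pi,w_A)$, this means that $\mu'_i(N)=0$. The
set $G=\{z : \nu_1(z) \leq 4\mu_i(z)\}$ therefore satisfies
$$
\nu_1(G) \leq 4\mu_i(N) \leq 4\|\mu_i-\mu'_i\|.
$$
Passing from $\nu_1$ to $\nu_0$ and averaging, we get
\begin{equation}\label{eq:bad2}
\Pr[\nu_1(y) \leq 4\mu_i(y)] \leq \tfrac18+4\delta.
\end{equation}

Outside the events in (\ref{eq:bad1}) and (\ref{eq:bad2}), we have
$\mu_i(y)<\mu_l(w_l)$. Hence $\theta \geq \frac58-5\delta$. Together with
(\ref{eq:theta}), this gives $\delta \geq 1/48$, which is the claim. \bbox

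\begin{theorem}\label{th:main}
If the Catalan matroid $\C_n$ is representable over $\F_q$, then
$$
q \geq \exp(n^{1/3}/5000).
$$
\end{theorem}

\pf Let $k=\lceil 128\ln q \rceil$ and $\gamma=k/2304$. Suppose that there
is a tower over $\F_q$ with $J+1$ floors, all equal to $(2k,4k)$, where
$J \geq 1$. Put $G_j(r)=g_j(2kr)$. Proposition \ref{prop:rec} and Lemma
\ref{lemma:gain} give
$$
G_j(r) \geq \tfrac12 G_{j-1}(r-1)+\tfrac12 G_{j-1}(r+1)+\gamma
\qquad (j,r \geq 1).
$$

Let $P_t(r)$ be the probability that a simple random walk started at $r$
is positive at times $0,1,\ldots,t$. Thus $P_t(0)=0$, and for $r \geq 1$
we have $P_0(r)=1$ and $P_{t+1}(r)=\frac12 P_t(r-1)+\frac12 P_t(r+1)$.
Since $G_j(r) \geq 0$, induction on $j$ shows that
$G_j(r) \geq \gamma \sum_{t<j}P_t(r)$. The classical count of paths that
never go below their starting height gives, for $t \leq J$,
$$
P_t(1) \geq P_J(1) = 2^{-J}\binom{J}{\lfloor J/2 \rfloor}
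\geq \frac1{2\sqrt J}.
$$
Combining this with Lemma \ref{lemma:upper}, we obtain
$$
\frac{k\sqrt J}{4608} \leq G_J(1) \leq 2k\ln q.
$$

So no such tower exists for $J=\lfloor (9216\ln q)^2 \rfloor+1$. For this
$J$, Proposition \ref{prop:tower} forces $n<3+6k(J+1)$. Since
$k \leq 130\ln q$ and $J+1 \leq 8.5 \cdot 10^7 (\ln q)^2$, we conclude that
$n \leq (5000\ln q)^3$. \bbox

\section{Prime fields}\label{sec:prime}

The floors used above have size about $\ln q$. Over a prime field, floors
of constant size already gain entropy, unless the deep hole is nearly
uniform. The proof uses the familiar fact that a distribution which is
nearly invariant under its own differences is close to uniform on a coset
of a subgroup; compare \cite{Ta}. We prove the version that we need.

\begin{lemma}\label{lemma:prime}
Let $p$ be prime and $\eta=1/(30000\ln p)$. If $w$ is a random deep hole
of a $[3,2]$ MDS code over $\F_p$, then its interpolant satisfies
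$$
H(Y) \geq \tfrac23 H(w)+\eta\,(3\ln p-H(w)).
$$
\end{lemma}

\pf After rescaling coordinates, the code is $D=\{y : y_1+y_2+y_3=0\}$,
and its deep holes are the words outside $D$. Below, $(a,b,c)$ is any
ordering of $(1,2,3)$. Put $\Gamma=H(Y)-\frac23 H(w)$. Then
$$
3\Gamma = 3I(Y;S)+H(w_a,w_b)+H(w_a,w_c)+H(w_b,w_c)-2H(w).
$$
Submodularity gives $H(w_a,w_b)+H(w_a,w_c) \geq H(w)+H(w_a)$. Hence
\begin{equation}\label{eq:three}
I(Y;S) \leq \Gamma, \qquad I(w_a;w_b) \leq I(w_a;w_b,w_c) \leq 3\Gamma.
\end{equation}
We must show that $3\ln p-H(w) \leq 30000\,\Gamma\ln p$. Put
$\beta=\sqrt{48\Gamma}$. If $\beta>1/8$, then $\Gamma>1/3072$ and we are
done. So assume that $\beta \leq 1/8$.

Let $\mu_a$ be the law of $w_a$, and let $f_a=\sqrt{\mu_a}$, a unit vector
in $\ell^2(\F_p)$. We compare three distributions on $D$: the law $P$ of
$Y$, the law $P_{ab}$ of $Y$ given $S=\{a,b\}$, and
$Q_{ab}(y)=\mu_a(y_a)\mu_b(y_b)$. By (\ref{eq:three}), both
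$\KL(P_{ab}\,\|\,P)$ and $\KL(P_{ab}\,\|\,Q_{ab})$ are at most $3\Gamma$.
The standard inequality $\|\sqrt R-\sqrt{R'}\|_2^2 \leq \KL(R\,\|\,R')$
and the triangle inequality give
\begin{equation}\label{eq:hel}
\|\sqrt{Q_{ab}}-\sqrt{Q_{ac}}\|_2 \leq 4\sqrt{3\Gamma}=\beta.
\end{equation}
In other words, $\sum_x \mu_a(x)\epsilon(x)^2 \leq \beta^2$, where
$\epsilon(x)=\|f_b(\cdot)-f_c(-x-\cdot)\|_2$.

Define $\delta_a(t)=\|f_a(\cdot+t)-f_a\|_2$, a subadditive function of
$t \in \F_p$. For all $x$ and $t$, the triangle inequality gives
\begin{equation}\label{eq:shift}
\delta_b(t) \leq \epsilon(x)+\epsilon(x+t).
\end{equation}
Multiply by $f_a(x)f_a(x+t)$, sum over $x$, and apply Cauchy--Schwarz. The
result is
$$
\delta_b(t)\left(1-\tfrac12\delta_a(t)^2\right) \leq 2\beta.
$$
Thus $\delta_a(t) \leq 1$ implies $\delta_b(t) \leq 4\beta \leq \frac12$,
for every $a \neq b$. It follows that $U=\{t : \delta_a(t) \leq 1\}$ does
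not depend on $a$, and that all three functions $\delta_a$ are at most
$4\beta$ on $U$. By subadditivity, $U$ is a subgroup. So $U=\{0\}$ or
$U=\F_p$.

Suppose that $U=\{0\}$. If $x$ and $x'$ are independent with law $\mu_a$,
then (\ref{eq:shift}) gives
$$
\Pr[x \neq x'] \leq \E\,\delta_b(x'-x)^2 \leq 4\beta^2 \leq \tfrac1{16}.
$$
Hence each $\mu_a$ has an atom $z_a$ of mass at least $15/16$. The word
$z=(z_1,z_2,z_3)$ is a possible value of $w$, so $z \notin D$. The
codewords which agree with $z$ on $\{1,2\}$ and on $\{1,3\}$ are therefore
distinct. The first has $Q_{12}$-mass at least $7/8$, and the second has
$Q_{13}$-mass at least $7/8$. The left side of (\ref{eq:hel}), for $a=1$,
is then at least $\sqrt{7/8}-\sqrt{1/8}>\beta$, a contradiction.

So $U=\F_p$. Let $f_0$ be the constant function $p^{-1/2}$. Then
$$
\|f_a-f_0\|_2^2 \leq 2-2\langle f_a,f_0 \rangle^2
= \frac1p\sum_t \delta_a(t)^2 \leq 16\beta^2=768\,\Gamma.
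$$
For $0 \leq r \leq p$ we have
$$
r\ln r-r+1 \leq 13(\ln p)(\sqrt r-1)^2.
$$
Indeed, for $r \leq 4$ the left side is at most
$(r-1)^2 \leq 9(\sqrt r-1)^2$, and for $r \geq 4$ it is at most
$r\ln p \leq 4(\ln p)(\sqrt r-1)^2$. Take $r=p\mu_a(x)$ and average over
$x \in \F_p$. We get
$$
\ln p-H(w_a) \leq 13(\ln p)\|f_a-f_0\|_2^2 \leq 9984\,\Gamma\ln p.
$$
Finally, (\ref{eq:three}) gives $\sum_a H(w_a)-H(w) \leq 6\Gamma$. Adding
these estimates proves the lemma. \bbox

\begin{theorem}\label{th:prime}
There is an absolute constant $c>0$ with the following property. If
$n \geq 2$, $p$ is prime, and $\C_n$ is representable over $\F_p$, then
$$
p \geq \exp\bigl(c\sqrt{n/\ln n}\,\bigr).
$$
\end{theorem}

\pf Take $\eta$ as in Lemma \ref{lemma:prime}, and put
$$
k=\lceil 2500\ln p \rceil, \qquad
J=\lceil 2\eta^{-2}(1+\ln \eta^{-1}) \rceil.
$$
Suppose that there is a tower over $\F_p$ with $J$ floors $(2,3)$,
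followed by two floors $(2k,4k)$. Let $u_j(s)=s\ln p-g_j(s)$, so that
$u_j(s) \leq s\ln p$. Apply Proposition \ref{prop:rec} and Lemma
\ref{lemma:prime}, with $\lambda=\frac23-\eta$ and $\gamma=3\eta\ln p$.
For $1 \leq j \leq J$ and $s \geq 2$, the result is
\begin{equation}\label{eq:drift}
u_j(s) \leq (\tfrac13+\eta)\,u_{j-1}(s-2)+(\tfrac23-\eta)\,u_{j-1}(s+1).
\end{equation}

We claim that, for $0 \leq j \leq J$ and $s \geq 0$,
$$
u_j(s) \leq \bigl(1+\eta^{-1}e^{\eta s-\eta^2 j/2}\bigr)\ln p.
$$
If $j=0$ or $s \leq 1$, this follows from $u_j(s) \leq s\ln p$. Otherwise
it follows by induction from (\ref{eq:drift}). Indeed, using
$e^x \leq 1+x+x^2$ for $|x| \leq 1$, we have
$$
(\tfrac13+\eta)e^{-2\eta}+(\tfrac23-\eta)e^{\eta}
\leq 1-\eta^2+3\eta^3 \leq e^{-\eta^2/2}.
$$
Since $4k\eta \leq 1$, the claim and the choice of $J$ give
$u_J(4k) \leq 2\ln p$.

Now use the last two floors. Lemma \ref{lemma:upper}, Proposition
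\ref{prop:rec} and Lemma \ref{lemma:gain} give
$$
2k\ln p \geq g_{J+1}(2k) \geq \tfrac12 g_J(4k)+\frac{k}{2304}.
$$
Hence $u_J(4k) \geq k/1152>2\ln p$, a contradiction.

By Proposition \ref{prop:tower}, it follows that
$n<3+5J+12k \leq C\eta^{-2}\ln\eta^{-1}$ for an absolute constant $C$. So
either $\eta^{-1}>n$, or $\eta^{-2} \geq n/(C\ln n)$. Since
$\eta^{-1}=30000\ln p$, the theorem follows. \bbox

\section{Triangular matrices}\label{sec:matrices}

A lower triangular matrix $M$ is \emph{triangular totally nonsingular}, or
\emph{superregular}, if the submatrix with rows $i_1<\cdots<i_s$ and
columns $j_1<\cdots<j_s$ is nonsingular whenever $j_r \leq i_r$ for all
$r$. Its other minors vanish automatically. The following equivalence is
essentially in \cite[Section 5]{Pu}, where matroids are not used.

\begin{proposition}\label{prop:matrix}
A field admits an $n \times n$ triangular totally nonsingular matrix if
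and only if $\C_{n+1}$ is representable over it.
\end{proposition}

\pf Given a lower triangular matrix $M$, assign to the level $L_t$ the
$t$-th unit vector and the $t$-th row of $M$. Every representation of the
levels of $\C_{n+1}$ has this form, once we take one vector from each
level as the coordinate basis.

An $n$-subset of these vectors consists of the rows indexed by a set $R$
and the unit vectors indexed outside a set $R'$, where $|R|=|R'|$. Its
determinant is, up to sign, the minor of $M$ with rows $R$ and columns
$R'$. Condition (\ref{eq:levels}) says that
$|R \cap [t]| \leq |R' \cap [t]|$ for all $t$, which is the condition
$j_r \leq i_r$ for all $r$. \bbox

\begin{corollary}\label{cor:pudlak}
If an $n \times n$ triangular totally nonsingular matrix exists over
$\F_q$, then $q \geq \exp(n^{1/3}/5000)$. If $q$ is prime and $n \geq 2$,
then $q \geq \exp(c\sqrt{n/\ln n})$. In particular, Pudl\'ak's conjecture
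is false.
\end{corollary}

\pf Combine Proposition \ref{prop:matrix} with Theorems \ref{th:main} and
\ref{th:prime}, noting that $\C_n$ is a minor of $\C_{n+1}$. \bbox

Pudl\'ak's motivation was to construct good tree codes explicitly.
Explicit constructions have recently been given by Dittmer and Ostrovsky
\cite{DO} and by Wang \cite{Wa}.

Corollary \ref{cor:pudlak} applies in particular to the superregular
Toeplitz matrices of \cite{GRS,HST}, which are used to build convolutional
codes with a maximum distance profile. For such codes, Chen \cite{Ch}
states the bound $q=\Omega_L(m^{L-1})$, where $m$ is the block length and
the profile length $L$ is fixed. His argument adapts a second moment
method of Gopi, Guruswami and Yekhanin \cite{GGY}. The form of this bound
suggests a superpolynomial bound for $\C_n$, but we could not obtain one
from the argument. Its second moment estimate fixes the choices made in
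earlier blocks, whereas the concluding union bound appears to need those
choices to depend on the random hyperplane. None of our proofs relies on
it.

Let $q(n)$ be the order of the smallest field over which $\C_n$ is
representable. With the upper bound of \cite{HST}, we now know that
$$
n^{1/3}/5000 \leq \ln q(n) = O(n).
$$
Our proofs fall short of closing this gap, even over prime fields. They
fill about $\ln q$ coordinates with about $\ln q$ units of entropy each,
while the total entropy available is $O(n)$. A lower bound for $\ln q(n)$
much beyond $\sqrt n$ therefore seems to need a different idea.

\begin{problem}
Is there a constant $c>0$ such that $q(n) \geq 2^{cn}$ for all $n$?
\end{problem}

\end{document}
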